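\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\diam}{\mathrm{diam}}

\title{A Short Proof of the Diameter Lower Bound\\ for Certified Shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Roeyskoe and Zhang proved that certified shortcuts of size $\tilde{O}(m)$ cannot in general reduce the diameter of a directed graph below $\tilde{\Omega}(n^{1/4})$. They deduced the same bound on the depth of work-efficient reachability algorithms that verify their shortcut edges. Their proof builds on the B\'ar\'any--L\'arm\'an theorem on lattice polygons, an improved alternation product, and a conversion of algorithms into certified shortcuts.

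We prove both statements from scratch in about a page. One step of verification creates at most one new pair of consecutive edges, so it suffices to find a graph in which many such pairs are unavoidable. A graph with a one-line definition does this, by a sum-of-squares identity.

With one further use of the identity, we improve both bounds to $\tilde{\Omega}(n^{1/3})$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Breadth-first search solves directed reachability with little work, but its parallel depth grows with the diameter of the graph. The known work-efficient algorithms of sublinear depth \cite{Fin18,JLS19,ABGS26} therefore begin by adding edges that lower the diameter.

\begin{definition}
A \emph{shortcut} for a directed acyclic graph (DAG) $G=(V,E)$ is a set $H$ of edges $(u,v)$ such that $u \ne v$ and $u$ can reach $v$ in $G$. The \emph{diameter} $\diam(G \cup H)$ is the largest finite distance in $G \cup H$.
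\end{definition}

An algorithm needs some reason to believe that the edges it adds are valid. Haeupler, Roeyskoe and Zhang \cite{HRZ26} formalized this in two ways, one static and one algorithmic.

\begin{definition}[\cite{HRZ26}]
A shortcut $H$ is \emph{certified} if every $(u,v) \in H$ has two \emph{certifying edges} $(u,w),(w,v) \in E \cup H$.

A \emph{certified shortcutting procedure} grows $H$ from the empty set in rounds. In each round it \emph{verifies} a path of the current graph $G \cup H$, paying one step per vertex. It may then insert edges from earlier to later vertices of that path, paying one step per edge.
\end{definition}

A \emph{certified-shortcut-based} algorithm runs such a procedure and then searches $G \cup H$ breadth-first. Its work is at least the number of steps. Its depth is measured, as in \cite{HRZ26}, for the worst source of the search, and so is at least $\diam(G \cup H)$.

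We treat the two notions together. Say that $H$ has \emph{cost at most $t$} if it is a certified shortcut with at most $t$ edges, or if some certified shortcutting procedure outputs it within $t$ steps.

\subsection{Our Results}
\label{sec:result}

Our main contribution is a short and self-contained proof of the following result. Throughout, $n$ and $m$ are the numbers of vertices and edges of $G$.

\begin{theorem}[{\cite[Theorems 1.4 and 1.9]{HRZ26}}]
\label{thm:main}
For every constant $c \ge 0$, there is an infinite family of DAGs on which every shortcut of cost at most $m \log^c n$ leaves diameter $\tilde{\Omega}(n^{1/4})$. In particular, certified-shortcut-based algorithms with $\tilde{O}(m)$ work have depth $\tilde{\Omega}(n^{1/4})$.
\end{theorem}

We prove it in an explicit form.

\begin{theorem}
\label{thm:quarter}
For all integers $\ell,r \ge 1$, there is a DAG with $n=\Theta(\ell^4r^4)$ and $m=\Theta(rn)$ on which every shortcut of cost at most $rm/2$ leaves diameter at least $n^{1/4}/(2r)$.
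\end{theorem}

This also covers larger budgets. For cost $mn^{\varepsilon}$ it gives diameter $\Omega(n^{1/4-\varepsilon})$, where \cite[Lemma 3.1]{HRZ26} gives $\Omega(n^{1/4-9\varepsilon/8})$; see Remark~\ref{rmk:tradeoff}. The entire proof consists of Lemma~\ref{lem:turns} and Section~\ref{sec:quarter}.

It is suggested in \cite{HRZ26} that the exponent $1/4$ may be the limit of current techniques. The same two ingredients in fact go further.

\begin{theorem}
\label{thm:third}
For all integers $D \ge 2$ and $r \ge 1$, there is a DAG with $n=\Theta(D^3r^{35})$ and $m=\Theta(rn)$ on which every shortcut of cost at most $rm/3$ leaves diameter at least $n^{1/3}/(4r^{11})$. Consequently, Theorem~\ref{thm:main} holds with $\tilde{\Omega}(n^{1/3})$ in place of $\tilde{\Omega}(n^{1/4})$.
\end{theorem}

The exponent $1/3$ is obtained in \cite{HRZ26} for the smaller budget $\tilde{O}(n)$. Theorem~\ref{thm:third} is proved in Section~\ref{sec:third} and is not needed for Theorem~\ref{thm:main}. We do not revisit the results of \cite{HRZ26} on hopsets or on the certification complexity of particular constructions.

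\subsection{Prior Work}
\label{sec:related}

\paragraph{Shortcuts.}
Thorup \cite{Tho92} conjectured that $O(m)$ shortcut edges always suffice for polylogarithmic diameter. Hesse \cite{Hes03} refuted this with a lower bound of $\Omega(n^{1/17})$. The exponent was raised to $1/11$ in \cite{HP21}, to $1/8$ in \cite{LVWX22}, to $1/5$ in \cite{VXX24}, and to $2/9$ in \cite{HXX25}. A polynomial lower bound is now known even when new vertices may be added \cite{BFH+26}. In the other direction, every DAG has a shortcut of size $\tilde{O}(n)$ and diameter $\tilde{O}(n^{1/3})$ \cite{KP22}.

\paragraph{Certified shortcuts.}
The shortcut of \cite{KP22} need not be certified. That of \cite{JLS19}, which has diameter $n^{1/2+o(1)}$, is certified, as observed in \cite{HRZ26}. The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{HRZ26}.

\subsection{Discussion}
\label{sec:discuss}

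\paragraph{Comparison of proofs.}
We keep the plan of \cite{HRZ26}, which is to find many long unique paths and to charge for almost every vertex on them. That paper carries out the plan in four stages.
\begin{enumerate}
\item The theorem of \cite{BL98} supplies many lattice points in convex position.
\item The alternation product of \cite{LVWX22} turns them into unique paths with small pairwise intersections. One coordinate mixes the two factors of the product, and an additional convexity argument is needed to separate them.
\item An unfolding argument bounds the size of a certified shortcut for these paths.
\item A divide-and-conquer construction converts any procedure into a certified shortcut, at a logarithmic loss.
\end{enumerate}
We replace the first two stages by one identity. A step with label $a$ adds $a$ to one of two counters, and adds $a^2$ to a third counter shared by all steps. Uniqueness of paths then says that a sum of squares is zero. We replace the last two stages by one count, which applies to procedures directly and loses nothing.

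\paragraph{Sources of the ideas.}
Forcing uniqueness by a sum of squares goes back to Behrend \cite{Beh46}, and the parabola is a standard convex set of lattice points. Our graph is a form of the alternation product of \cite{Hes03,AB17}, and saving a dimension by sharing a coordinate is due to \cite{LVWX22}. The constructions of \cite{VXX24,HXX25} already avoid \cite{BL98}, and the three-dimensional one in \cite{VXX24} shares its last coordinate much as ours does. Their paths, however, can have long overlaps, which must then be estimated.

Lemma~\ref{lem:turns} takes the place of \cite[Lemma 2.4]{HRZ26}. Its proof adapts the fact that a small grammar generates few distinct short substrings \cite{CLL+05}. The graph of Theorem~\ref{thm:third} is an obstacle product in the sense of \cite{AB17}. This product also appears in \cite{HRZ26}, for a different purpose and with a three-layer outer graph. We use a long outer graph and a very small inner one.

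\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
We write $[k]=\{1,\dots,k\}$, and $\Z_k$ for the integers modulo $k$. A path is \emph{critical} if it is the only path in $G$ between its endpoints. A \emph{turn} is a pair of consecutive edges $(u,w),(w,v)$ of $G$. Thus a path with $L$ edges has $L-1$ turns, one at each interior vertex.

\paragraph{Certification.}
We need only one fact about certified shortcuts and procedures.

\begin{lemma}
\label{lem:turns}
Let $G$ be a DAG, and let $\cP$ be a nonempty set of critical paths with $L$ edges each, no two of which share a turn. Then every shortcut $H$ of cost at most $t$ satisfies
\[
\diam(G \cup H) \ge L - t/|\cP|.
\]
\end{lemma}

\begin{proof}
As noted in \cite{HRZ26}, a certified shortcut can be built by verifying one two-edge path per edge. Indeed, sort its edges by how far apart their endpoints are in a topological order; each edge then comes after those of its certifying edges that are not in $G$. So in either case, $H$ is built by a procedure whose verified paths have at most $t$ interior vertices in total.

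Follow this procedure, and give each edge of $G \cup H$ an \emph{expansion}, which is a path of $G$ with the same endpoints. An edge of $G$ expands to itself. A path expands to the concatenation of the expansions of its edges. A new edge receives the expansion of the part of the verified path that it spans.

Whenever a path $Q$ is verified, \emph{mark} the turn that its expansion makes at each interior vertex of $Q$. At most $t$ turns are ever marked. By induction, every turn in the expansion of an edge is marked: it either lies inside the expansion of an older edge, or joins two such expansions and was marked just before the edge was added.

Now let $P \in \cP$. Its endpoints are joined in $G \cup H$ by a path with $h \le \diam(G \cup H)$ edges, and this path expands to $P$ because $P$ is critical. Hence all $L-1$ turns of $P$ are marked, except possibly those at the $h-1$ junctions. So $P$ has at least $L-h$ marked turns. As no turn lies on two paths of $\cP$, we get $t \ge |\cP| \cdot (L-\diam(G \cup H))$.
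\end{proof}

\section{Lower Bounds for Certified Shortcuts}
\label{sec:lb}

\subsection{The \texorpdfstring{$n^{1/4}$}{n\^{}(1/4)} Bound}
\label{sec:quarter}

We want critical paths that have many more turns than the graph has edges. In the following graph, each of $r$ edges into a vertex can be followed by each of $r$ edges out of it, and every such turn lies on a critical path.

\begin{lemma}
\label{lem:graph}
Let $\ell,r \ge 1$ be integers and let $N=2\ell^3r^4$. There is a DAG such that:
\begin{enumerate}
\item It has $n=(2\ell+1)N$ vertices and $m=2\ell rN$ edges.
\item It has $r^2N$ critical paths with $2\ell$ edges each, no two of which share a turn.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Vertices and edges.}
There are layers $0,\dots,2\ell$, each a copy of the $N$-element set $\Z_{\ell r} \times \Z_{\ell r} \times \Z_{2\ell r^2}$. For each \emph{label} $a \in [r]$, every vertex outside the last layer has an edge to the next layer, given by
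\[
(x,y,z) \;\longrightarrow\; (y,\; x+a,\; z+a^2).
\]
Different labels give different edges, and each label gives a bijection between consecutive layers.

\smallskip\noindent
\textbf{Critical paths.}
For each vertex of layer $0$ and each $(a,b) \in [r]^2$, take the path from that vertex with the $2\ell$ labels $a,b,a,b,\dots,a,b$. There are $r^2N$ such paths. A turn lies on at most one of them: its labels and the parity of its layer determine $(a,b)$, and walking backwards then determines the first vertex.

It remains to show that these paths are critical. A path with labels $a_1,b_1,\dots,a_\ell,b_\ell$ takes $(x,y,z)$ to
\[
\Big(x+\sum_j a_j,\;\; y+\sum_j b_j,\;\; z+\sum_j (a_j^2+b_j^2)\Big).
\]
The first two sums lie in $[\ell r]$ and the third lies in $[2\ell r^2]$, so the endpoints of the path determine all three as integers. If the endpoints are those of the path with labels $a,b,\dots,a,b$, then $\sum_j a_j=\ell a$, $\sum_j b_j=\ell b$ and $\sum_j(a_j^2+b_j^2)=\ell(a^2+b^2)$. Therefore
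\[
\sum_j \big((a_j-a)^2+(b_j-b)^2\big) = \ell(a^2+b^2)-2\ell a^2-2\ell b^2+\ell(a^2+b^2)=0,
\]
and the two paths are the same.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:quarter} and \ref{thm:main}]
Take the graph of Lemma~\ref{lem:graph}, which has $4\ell^4r^4 \le n \le 6\ell^4r^4$ and $m=\Theta(rn)$. By Lemma~\ref{lem:turns}, a shortcut of cost at most $rm/2=\ell r^2N$ leaves diameter at least $2\ell-\ell=\ell \ge n^{1/4}/(2r)$. This is Theorem~\ref{thm:quarter}.

For Theorem~\ref{thm:main}, set $r=\lceil \log^{c+1}\ell \rceil$. Then $\log n=\Theta(\log \ell)$, so $m\log^c n \le rm/2$ for all large $\ell$, and the diameter is $\Omega(n^{1/4}/\log^{c+1}n)$.
\end{proof}

\begin{remark}
\label{rmk:tradeoff}
Fix $\varepsilon \in [0,1/4)$, and let $r$ be the least positive integer with $r \ge 2(6\ell^4r^4)^{\varepsilon}$. Then $r \ge 2n^{\varepsilon}$ and $r=\Theta(n^{\varepsilon})$. So $m=\Theta(n^{1+\varepsilon})$, and shortcuts of cost at most $mn^{\varepsilon}$ leave diameter $\Omega(n^{1/4-\varepsilon})$.
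\end{remark}

\subsection{The \texorpdfstring{$n^{1/3}$}{n\^{}(1/3)} Bound}
\label{sec:third}

The graph above has more turns than edges even when it is short. We therefore keep it short, and obtain long paths by chaining copies of it. Only two counters have to grow with the length of the chain, instead of three. Each edge linking two copies serves a single critical path, but we can afford this because the path makes about $2r$ turns between consecutive links.

\begin{proof}[Proof of Theorem \ref{thm:third}]
Let $G_0$ be the graph of Lemma~\ref{lem:graph} with $\ell=r$. It has $k=2r^9$ critical paths $P_1,\dots,P_k$ with $2r$ edges each, no two sharing a turn. It has $2k$ edges and $n_0=2(2r+1)r^7$ vertices.

\smallskip\noindent
\textbf{Vertices and edges.}
Take a disjoint copy of $G_0$ for each $(j,x,z) \in [D] \times \Z_{Dk} \times \Z_{Dk^2}$. For each copy $(j,x,z)$ with $j<D$ and each $\sigma \in [k]$, add a \emph{link} with label $\sigma$. It goes from the last vertex of $P_\sigma$ in that copy to the first vertex of $P_\sigma$ in copy
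\[
(j+1,\; x+\sigma,\; z+\sigma^2).
\]
Different labels give different links, and the resulting graph $G$ is a DAG. Let $M=D^2k^3$ be the number of pairs $(x,z)$. Then
\[
32D^3r^{35} \le n=DMn_0 \le 48D^3r^{35}
\qquad\text{and}\qquad
2DMk \le m \le 3DMk.
\]
Since $k/n_0=r^2/(2r+1)$, we have $m=\Theta(rn)$.

\smallskip\noindent
\textbf{Critical paths.}
For each copy $(1,x,z)$ and each $\sigma \in [k]$, take the path that starts in this copy and alternately follows $P_\sigma$ and the link labeled $\sigma$, until it has traversed $P_\sigma$ in $D$ copies. There are $Mk$ such paths, all of the same length $L \ge 2rD$. A turn on one of them determines $\sigma$, because it either contains a link or is a turn of $P_\sigma$ within one copy. Walking backwards then determines the first copy. So no two of these paths share a turn.

Consider any path with the same endpoints as one of these. It uses exactly $D-1$ links, with labels $\sigma_1,\dots,\sigma_{D-1}$, say. The sum of the labels lies in $[Dk]$ and the sum of their squares lies in $[Dk^2]$, so the endpoints determine both. Hence $\sum_j \sigma_j=(D-1)\sigma$ and $\sum_j \sigma_j^2=(D-1)\sigma^2$, which gives $\sum_j(\sigma_j-\sigma)^2=0$. The two paths thus use the same links. Within each copy they both join the endpoints of $P_\sigma$, so they both follow $P_\sigma$. Our paths are therefore critical.

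\smallskip\noindent
\textbf{Diameter.}
By Lemma~\ref{lem:turns}, a shortcut of cost at most $rm/3 \le rDMk$ leaves diameter at least
\[
2rD-rD = rD \ge n^{1/3}/(4r^{11}).
\]
For the final claim of the theorem, set $r=\lceil \log^{c+1}D \rceil$. Then $\log n=\Theta(\log D)$, so $m\log^c n \le rm/3$ for all large $D$, and the diameter is $\tilde{\Omega}(n^{1/3})$.
\end{proof}

\end{document}
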